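\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Auerbach bases in $C[0,1]$ and in separable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that $C[0,1]$, and more generally $C(K)$ for every compact metric space $K$, has a Schauder basis whose vectors and coordinate functionals all have norm one. This settles the question whether $C[0,1]$ has an Auerbach basis. Auerbach bases, though not necessarily Schauder bases, are also constructed in every separable $C^*$-algebra and in the space of continuous functions from the Cantor set to an arbitrary separable Banach space.
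\end{abstract}
\maketitle

\section{Introduction}

Does $C[0,1]$ have an Auerbach basis, that is, a fundamental and total biorthogonal system in which all vectors and functionals have norm one? By Auerbach's lemma, recorded in Banach's book \cite{Ba}, every finite dimensional space has one, and Day \cite{Day} found infinite systems of norm one in every infinite dimensional space. For fundamental and total systems $(x_n,f_n)$ in separable spaces, Ovsepian and Pe\l czy\'nski \cite{OP} obtained a uniform bound on $\|x_n\|\|f_n\|$. Pe\l czy\'nski \cite{Pe} and Plichko \cite{Pl} lowered the bound to $1+\varepsilon$, and Vershynin \cite{Ve} lowered it to $1+\varepsilon_n$ for any sequence with $\sum\varepsilon_n^2=\infty$.

These theorems do not reach the bound $1$ even in classical spaces. Answering a question of Pe\l czy\'nski, Bogucki \cite{Bo} constructed Auerbach bases in $C(K)$ for \textit{countable} compact metric $K$. The case of $C[0,1]$ is singled out as open in \cite{Ts}; see also the problem collection \cite{GMZ}. (A general existence statement is claimed in the earlier preprint \cite{Gi}. The problem has continued to be listed as open, and we make no use of that claim.)

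The same question is natural for $C^*$-algebras. Matrix units answer it for the compact operators, and group elements answer it for reduced group algebras, but we know of no earlier general result. We give a positive answer for all separable $C^*$-algebras.

For $x\in X$ and $f\in X^*$ let $x\otimes f$ be the operator $w\mapsto f(w)x$. A finite or countable family of pairs $(x_i,f_i)$ is called
\begin{itemize}
\item an \textit{Auerbach system} if $f_i(x_j)=\delta_{ij}$, $\|x_i\|\le1$ and $\|f_i\|\le 1$, so that all these norms equal one;
\item an \textit{Auerbach basis} if, in addition, it is \textit{fundamental} (the $x_i$ span a dense subspace) and \textit{total} (the $f_i$ separate points);
\item a \textit{normal basis} if it is an Auerbach system and $I=\sum_i x_i\otimes f_i$ in the strong operator topology.
\end{itemize}
Thus a normal basis is an Auerbach basis that is also a Schauder basis. It writes the identity as a strong sum of mutually annihilating contractive projections of rank one. Its basis constant is the supremum of the norms of the partial sums.

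Our results can be gathered in one statement.

\begin{theorem}\label{T:main}
In (i) and (iii) the scalars may be real or complex.
\begin{enumerate}
\item[(i)] For every compact metric space $K$, and in particular for $K=[0,1]$, the space $C(K)$ has a normal basis with basis constant at most $2$. (Theorem \ref{T:CK}.)
\item[(ii)] Every separable $C^*$-algebra has an Auerbach basis made of selfadjoint elements and hermitian functionals. (Theorem \ref{T:general}.)
\item[(iii)] If $X$ is a separable Banach space and $\Delta$ is the Cantor set, then $C(\Delta,X)$ has an Auerbach basis. Hence $X$ is isometric to a $1$-complemented subspace of a separable space with an Auerbach basis. (Proposition \ref{P:vector}.)
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) extends Bogucki's theorem from countable to arbitrary compact metric spaces. Part (ii) cannot be improved to normal bases, since by Szankowski's theorem \cite{Sz} there are separable $C^*$-algebras with no Schauder basis at all.
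\end{remark}

The method has a parallel in the work of Kaftal, Ng and Zhang \cite{KNZ} on strong sums of projections in von Neumann factors. Their key step is a $2\times2$ construction \cite[Lemma 2.1]{KNZ}. A rank-one term with an excess is coupled with an orthogonal term that can absorb the excess, and their sum is rewritten so that exact projections appear. In type II factors the absorbing terms are produced by splitting projections \cite[Section 5]{KNZ}. Here the excess is the amount by which the norm of a rank-one idempotent exceeds one. The absorbing term is produced by splitting a point mass, or a state, into two halves. Because the dual norm has flat faces, the excess is absorbed with no error.

For $C(K)$ one $2\times2$ step per inserted point suffices (Lemma \ref{L:steps}), and this keeps the partial sums bounded. The commutative theorem then yields the case of AF algebras (Proposition \ref{P:AF}).

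In an algebra without minimal projections the excess can be arbitrarily large, and we use tensor powers of the $2\times2$ step. The basis obtained there keeps a reserve of absorbing terms (Theorem \ref{T:diffuse}). The reserve allows us to join the two cases across an extension in Section \ref{S:general}.

Several ingredients are borrowed. Mixing one bad pair with many good ones through an orthogonal matrix is the device of \cite{OP,Pe}, and goes back to Olevskii. Peaked partitions of unity are due to Michael and Pe\l czy\'nski \cite{MP}, and the proof of Theorem \ref{T:CK} ends with the standard approximate intertwining argument. Lemma \ref{L:sites} (ii) is an elementary form of the excision of states in \cite{AAP}. The averaging in Lemma \ref{L:vectors} follows Davis and Johnson \cite{DJ}.

\section{The $2\times2$ construction}

For any vectors $y,z$ and functionals $g,\nu$ we have
\begin{equation}\label{e:2x2}
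y\otimes g+z\otimes\nu=(y+z)\otimes\frac{g+\nu}{2}+(y-z)\otimes\frac{g-\nu}{2}.
\end{equation}
In a Hilbert space, take $y\perp z$ with $\|y\|^2=\frac{1+\mu}2$ and $\|z\|^2=\frac{1-\mu}2$, and let $g=2\langle\cdot,y\rangle$, $\nu=2\langle\cdot,z\rangle$. Then \eqref{e:2x2} is the case of \cite[Lemma 2.1]{KNZ} in which excess and defect are equal. We will use it, and its tensor powers, in the following form.

\begin{lemma}\label{L:mix}
Let $m=2^r$ and let $(y_j,g_j)_{0\le j<m}$ be a biorthogonal system such that, for all choices of signs,
\[
\Big\|y_0+\sum_{j\ge1}\pm y_j\Big\|\le1\qquad\text{and}\qquad\Big\|g_0+\sum_{j\ge1}\pm g_j\Big\|\le m .
\]
Then there is an Auerbach system $(x_k,f_k)_{0\le k<m}$ with the same span of vectors, the same span of functionals, and $\sum x_k\otimes f_k=\sum y_j\otimes g_j$.
\end{lemma}

\begin{proof}
Let $W$ be the $r$-th tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ and set
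\[
x_k:=\sum_jW_{kj}y_j,\qquad f_k:=\frac1m\sum_jW_{kj}g_j .
\]
The norm bounds hold because $W_{k0}=1$ and $W_{kj}=\pm1$. The other assertions follow from $WW^t=W^tW=mI$.
\end{proof}

Only the bilinearity of the pairing was used. Since the spans are unchanged, the lemma can be applied to disjoint finite blocks of a larger biorthogonal system. The system stays biorthogonal, and it stays fundamental or total if it was so.

\begin{definition}
A linear isometry $j:E\to F$ of finite dimensional spaces is \emph{admissible} if there are a contraction $R:F\to E$ with $Rj=I$ and an Auerbach system $(x_i,f_i)_{i=1}^d$ in $F$ such that
\[
jR+\sum_{i=1}^dx_i\otimes f_i=I\qquad\text{and}\qquad\Big\|jR+\sum_{i=1}^kx_i\otimes f_i\Big\|\le2\quad(k\le d).
\]
\end{definition}

The first identity implies that $Rx_i=0$ and $f_i\circ j=0$.

\begin{lemma}\label{L:chain}
Let $\{0\}=E_0\subset E_1\subset\cdots$ be finite dimensional subspaces with dense union in a Banach space $X$. If all the inclusions $E_n\subset E_{n+1}$ are admissible, then $X$ has a normal basis with basis constant at most $2$.
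\end{lemma}

\begin{proof}
Let $R_n$ and $(x_{n,i},f_{n,i})_i$ belong to the $n$-th inclusion. For $m>n$ the maps $R_n\cdots R_{m-1}:E_m\to E_n$ are compatible, so they define a contractive projection $P_n$ of $X$ onto $E_n$. We have $P_n=R_nP_{n+1}$, whence
\[
P_{n+1}-P_n=\sum_ix_{n,i}\otimes(f_{n,i}\circ P_{n+1}).
\]
The functional $f_{n,i}\circ P_{n+1}$ vanishes on $E_n$, and $P_{n+1}x_{m,k}=0$ for $m>n$. Hence the pairs $(x_{n,i},f_{n,i}\circ P_{n+1})$ form an Auerbach system. In the lexicographic order its partial sums are
\[
\Big(R_n+\sum_{i\le k}x_{n,i}\otimes f_{n,i}\Big)P_{n+1}.
\]
They have norm at most $2$ and fix $E_n$, so they converge strongly to $I$.
\end{proof}

For a finite set $T$, the unit vector basis shows that $\{0\}\to C(T)$ is admissible. We need two further examples. To \textit{split} a point $t\in T$ means to replace it by two points $t_+,t_-$ and to give each function the value at $t_\pm$ that it had at $t$.

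\begin{lemma}\label{L:steps}
The following isometries $j:C(T)\to C(T')$ are admissible.
\begin{enumerate}
\item[(i)] \emph{Splitting:} $T'$ is obtained by splitting one point $t$.
\item[(ii)] \emph{Insertion over} a set $S\subset T$ with $|S|=2^p$: $T'$ is obtained by splitting every point of $S$ and adding a new point $u$, and $jf(u):=2^{-p}\sum_{s\in S}f(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases let $Rf(s):=\frac12(f(s_+)+f(s_-))$ if $s$ has been split, and $Rf(s):=f(s)$ otherwise. In (i) take the single pair $\big(1_{t_+}-1_{t_-},\frac12(\delta_{t_+}-\delta_{t_-})\big)$.

For (ii), let $(b_i,\beta_i)_{0\le i<2^p}$ be the Haar system of $C(S)$ in its usual order. Thus $b_0=1$ and $\beta_0$ is the mean over $S$. Each other $b_i$ is $1$ on one half of a dyadic block, $-1$ on the other half and $0$ elsewhere, and $\beta_i$ is half the difference of the means over the two halves. This is an Auerbach basis. Its partial sums $Q_k=\sum_{i\le k}b_i\otimes\beta_i$ are conditional expectations, hence contractions.

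For $f\in C(T')$ define $Df\in C(S)$ by $Df(s):=\frac12(f(s_+)-f(s_-))$. Let $z_i(s_\pm):=\pm b_i(s)$, with $z_i=0$ elsewhere, and let $\nu_i:=\beta_i\circ D$. Denote by $m_\pm$ the uniform probability measure on $\{s_\pm:s\in S\}$ and put
\[
y:=1_u,\qquad g:=\delta_u-\tfrac12(m_++m_-).
\]
The pairs $(y,g)$ and $(z_i,\nu_i)$ are biorthogonal. The operator
\[
jR+y\otimes g+\sum_{i\le k}z_i\otimes\nu_i
\]
sends $f$ to the function that agrees with $f$ at $u$ and on $T\setminus S$, and equals $Rf(s)\pm(Q_kDf)(s)$ at $s_\pm$. So it has norm at most $2$, and it is the identity for $k=2^p-1$.

All these vectors and functionals have norm one, except that $\|g\|=2$. Since $\nu_0=\frac12(m_+-m_-)$, we have
\[
\|y\pm z_0\|=1,\qquad\|g\pm\nu_0\|=\|\delta_u-m_\mp\|=2 .
\]
Lemma \ref{L:mix} with $m=2$ therefore replaces $(y,g)$ and $(z_0,\nu_0)$ by two pairs of norm one. The only new partial sum is $jR$ plus a contraction, and it too has norm at most $2$.
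\end{proof}

\begin{remark}
The pair $(y,g)$ is the one that occurs in the Faber--Schauder basis, where $S$ consists of the two neighbors of $u$. It is the reason why that basis has $\|x_n\|\|f_n\|=2$.
\end{remark}

\section{$C(K)$: the commutative case}

Let $(K,d)$ be an infinite compact metric space. Call a finite set $T\subset K$ a \textit{$\delta$-grid} if each point of $K\setminus T$ is at distance less than $\delta$ from a point of $T$ that is not isolated in $K$. Finite supersets of $\delta$-grids are $\delta$-grids. Grids exist for every $\delta>0$. Indeed, cover the compact set of non-isolated points by finitely many open $\delta$-balls centered in it. What is left of $K$ is compact and discrete, hence finite, and we add it to the centers.

\begin{lemma}\label{L:partition}
For every $\delta$-grid $T$ there are continuous functions $\varphi_t\ge0$, $t\in T$, with sum $1$, such that $\varphi_t=1$ on a neighborhood of $t$, $\varphi_t(k)=0$ when $d(k,t)\ge\delta$, and $\varphi_t=1_t$ when $t$ is isolated.
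\end{lemma}

\begin{proof}
Choose disjoint closed neighborhoods $V_t$ of the points $t\in T$, each inside the open $\delta$-ball about $t$, with $V_t=\{t\}$ for isolated $t$. Put $\theta_t:=1_t$ for isolated $t$, and otherwise
\[
\theta_t(k):=(\delta-d(k,t))_+\prod_{s\ne t}d(k,V_s).
\]
On $V_t$ we have $\theta_t>0$ and $\theta_s=0$ for $s\neq t$. Outside $\bigcup V_t$ some $\theta_t$ is positive, because $T$ is a $\delta$-grid. Take $\varphi_t:=\theta_t/\sum_s\theta_s$.
\end{proof}

\begin{theorem}\label{T:CK}
For every compact metric space $K$, the real or complex space $C(K)$ has a normal basis with basis constant at most $2$.
\end{theorem}

\begin{proof}
We may assume that $K$ is infinite. We will choose $\delta_n$-grids $T_n$ with $\delta_n\le1/n$, starting from any $1$-grid. For each of them fix a partition as in Lemma \ref{L:partition}. Let $r_n:C(K)\to C(T_n)$ be the restriction, and let $\iota_n:C(T_n)\to C(K)$ be the isometry $\iota_nf:=\sum_tf(t)\varphi_t$. Then
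\begin{equation}\label{e:osc}
\|\iota_nr_nf-f\|\le\sup\{|f(k)-f(k')|:d(k,k')<\delta_n\}\qquad(f\in C(K)).
\end{equation}

Suppose that $T_n$ has been chosen. Write $T_n=T^0\sqcup T^1$, where $T^0$ consists of those points that are isolated in $K$. Choose $\delta_{n+1}\le1/(n+1)$ such that the functions $\iota_nf$, $\|f\|\le1$, vary by at most $2^{-n}$ between points at distance less than $\delta_{n+1}$. Take a $\delta_{n+1}$-grid of the form $T^0\sqcup U$. For $u\in U$ the numbers $\varphi_t(u)$, $t\in T^1$, add up to one. So there are integers $p\ge0$ and $k_{t,u}\ge0$ with
\begin{equation}\label{e:dyadic}
\sum_{t\in T^1}k_{t,u}=2^p,\qquad\sum_{t\in T^1}|\varphi_t(u)-2^{-p}k_{t,u}|\le2^{-n}\qquad(u\in U).
\end{equation}

Treat $T_n$ for the moment as an abstract set. Apply splittings until each $t\in T^1$ has been replaced by $2^p$ copies. Then insert the points $u\in U$ one after another, $u$ being inserted over a set that consists of $k_{t,u}$ of the current copies of each $t\in T^1$. Insertions only increase the number of copies, so this is possible. We end with a set $T^0\sqcup U\sqcup\bigsqcup_{t\in T^1}D_t$, where $D_t$ is the final set of copies of $t$. The composition $j_n$ of all these admissible isometries is given by
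\[
j_nf=f\ \text{ on }T^0,\qquad j_nf=f(t)\ \text{ on }D_t,\qquad j_nf(u)=2^{-p}\sum_tk_{t,u}f(t).
\]
For $t\in T^1$ the sets $\{\varphi_t=1\}$ are infinite, mutually disjoint and disjoint from $T^0$. Identify $D_t$ with a subset of $\{\varphi_t=1\}\setminus U$. Our set then becomes a $\delta_{n+1}$-grid $T_{n+1}\subset K$.

By \eqref{e:dyadic} we have $\|j_n-r_{n+1}\iota_n\|\le2^{-n}$. Together with \eqref{e:osc} this gives
\[
\|\iota_{n+1}j_n-\iota_n\|\le2^{1-n}.
\]
Hence the norm limits $\kappa_n:=\lim_m\iota_mj_{m-1}\cdots j_n$ exist. They are isometries with $\kappa_{n+1}j_n=\kappa_n$ and $\|\kappa_n-\iota_n\|\le2^{2-n}$. By \eqref{e:osc}, $\kappa_nr_nf\to f$ for every $f\in C(K)$, so the ranges of the $\kappa_n$ increase to a dense subspace. Between the ranges of $\kappa_n$ and $\kappa_{n+1}$ place the images of the intermediate spaces through which $j_n$ factors. All the inclusions in the resulting chain are admissible, and Lemma \ref{L:chain} applies.
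\end{proof}

\section{AF algebras: reduction to the diagonal}

From now on we work in the real Banach space $A_{\sa}$ of selfadjoint elements of a $C^*$-algebra $A$. A real functional on $A_{\sa}$ extends to a hermitian functional on $A$ with the same norm. Therefore an Auerbach basis of $A_{\sa}$ is also an Auerbach basis of $A$. AF algebras are understood to be separable.

\begin{proposition}\label{P:AF}
Let $J$ be a closed ideal of a $C^*$-algebra $A$, and assume that $J$ is AF. Then there are an Auerbach system $(y_k,g_k)$ in $A_{\sa}$ and an increasing sequence of projections $e_k\in J$ such that
\begin{enumerate}
\item[(i)] $y_k\in J$, and $(y_k,g_k|_{J_{\sa}})$ is an Auerbach basis of $J_{\sa}$;
\item[(ii)] $y_k=e_ky_ke_k$, and $g_k$ vanishes on $(1-e_k)A_{\sa}(1-e_k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the standard diagonalization of AF algebras \cite{SV}. Write $J$ as the closure of an increasing union of finite dimensional $C^*$-algebras $J_n$. Choose matrix units in each $J_n$ so that every unit of level $n$ is a sum of units of level $n+1$. The diagonal units span a dense subspace of a commutative $C^*$-algebra $D$. The operations of taking the diagonal in the $J_n$ are compatible and define a contractive $D$-bimodule projection $\E:J\to D$.

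The set $N:=\{x\in J:\E(Jx)=0\}$ is a closed left ideal. For a matrix unit $w$ we have $\E(xw)=w^*\E(wx)w$, as one checks when $x$ is a unit of higher level. So $N$ is also a right ideal. Since $N\cap J_n=\{0\}$, the map $J\to J/N$ is isometric on each $J_n$, and thus $N=\{0\}$.

The \textit{descendants} of a unit $v$ are $v$ itself and the units that occur in its expansions at higher levels. Call $v$ \textit{new} if it descends from no unit of lower level. Every unit descends from exactly one new unit. For new $v$, the algebra $Dv^*v$ is of the form $C(K_v)$ with $K_v$ compact and metrizable, and $vC(K_v)$ is the closed span of the descendants of $v$. The contraction
\[
\pi_v(x):=v\E(v^*x)
\]
fixes the descendants of $v$ and annihilates all other units. In particular $\pi_{v^*}(x^*)=\pi_v(x)^*$.

Suppose that $\pi_v(x)=0$ for all new $v$. A descendant $w$ of $v$ satisfies $w=vw^*w$, so $\E(w^*x)=w^*w\,v^*\pi_v(x)=0$. Hence $x\in N$, that is, $x=0$.

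By Theorem \ref{T:CK}, fix an Auerbach basis of the real functions in each $C(K_v)$. Its functionals are real measures, which act with norm one on complex functions as well. Let $(b,\beta)$ run over this basis. For each diagonal new unit $v$ take the pairs
\[
y:=b,\qquad g(x):=\beta(\E(vx)).
\]
From each couple $\{v,v^*\}$ of off-diagonal new units select one member $v$, and for $\zeta\in\{1,i\}$ take the pairs
\[
y:=\zeta vb+\bar\zeta bv^*,\qquad g(x):=\operatorname{Re}\big(\bar\zeta\,\beta(\E(v^*x))\big).
\]
Here $\|y\|=1$ because $v^*v\perp vv^*$. Since $v^*A\subset J$, the formulas for $g$ define functionals of norm at most one on all of $A_{\sa}$.

Pairs attached to the same $v$ are biorthogonal by construction, and pairs attached to different units are biorthogonal because $\pi_v\pi_{v'}=0$ for distinct new $v,v'$. The closed real span of the vectors contains the real and imaginary parts of all matrix units, so it is $J_{\sa}$. If all the functionals vanish at $x\in J_{\sa}$, then $\pi_v(x)=0$ for every new $v$, and so $x=0$. This proves (i), for any enumeration. For (ii), let $e_k$ be the unit of $J_{n_k}$, where $n_k$ increases and $J_{n_k}$ contains the matrix unit to which the $k$-th pair is attached.
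\end{proof}

\section{Algebras without minimal projections: the diffuse case}

In this section $B\ne\{0\}$ is a separable $C^*$-algebra of operators on a Hilbert space $H$. We assume that it has no minimal projection, that is, no projection $p\neq0$ with $pBp=\mathbb Cp$.

A \textit{site} is the range projection of a nonzero positive element of $B$. It need not belong to $B$. An element $x\in B_{\sa}$ is \textit{flat} on a site $q$ if $qxq=x(q)q$ for a real number $x(q)$. It is then flat, with the same value, on every smaller site. Sites will take the place of the sets $\{\varphi_t=1\}$.

\begin{lemma}\label{L:sites}\
\begin{enumerate}
\item[(i)] For every site $q$ and every $m$ there are mutually orthogonal positive elements $e_1,\dots,e_m\in B$ and sites $q_k$ with $q_k\le e_k\le q$.
\item[(ii)] Let $q$ be a site, $L\subset B_{\sa}$ a finite set and $\delta>0$. There are a site $q'\le q$ and a vector state $t$ such that $\|q'(x-t(x)I)q'\|\le\delta$ for $x\in L$.
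\item[(iii)] Let $q_a$ be finitely many mutually orthogonal sites, and let $w\in B_{\sa}$ have $1$ in its spectrum. There are sites $p_a\le q_a$ and a site $p$ orthogonal to all the $p_a$ such that $pwp\ge\frac12p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $q$ be the range projection of $c\in B^+$. The hereditary subalgebra $\overline{cBc}$ is infinite dimensional, since otherwise it would contain a minimal projection of $B$. Like every infinite dimensional $C^*$-algebra, it contains a selfadjoint element $b$ with infinite spectrum. Choose $m$ distinct nonzero points of the spectrum. Take continuous functions $\chi_k:\mathbb R\to[0,1]$ with disjoint supports that miss $0$, such that $\chi_k=1$ near the $k$-th point. Take continuous $\psi_k\ge0$, positive at that point and supported in $\{\chi_k=1\}$. Let $e_k:=\chi_k(b)$ and let $q_k$ be the range projection of $\psi_k(b)$.

For the other two parts we make an observation. Let $c\ge0$ and $v=v^*$ be operators in $B+\mathbb CI$, and suppose that the positive part $d$ of $cvc$ is a nonzero element of $B$. Then $(cd)^*v(cd)=d^3$ is positive and nonzero. Hence the range projection $p$ of $cd^2c$ is a site, $pH\subset\overline{cH}$, and $pvp\ge0$.

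(ii) Let $c$ be as in (i), let $x\in L$, and let $s$ be the supremum of $\langle x\xi,\xi\rangle$ over the unit vectors of $qH$. The observation applies to $v=x-(s-\delta)I$. It gives a smaller site on whose unit vectors $\langle x\xi,\xi\rangle\in[s-\delta,s]$. Repeat this for each element of $L$, and let $t$ be the state defined by a unit vector in the range of the last site.

(iii) Choose a unit vector $\xi$ with $\langle w\xi,\xi\rangle>\frac12$. By (i) find $q_{a,k}\le e_{a,k}\le q_a$ for $1\le k\le m$. The contractions $e_k:=\sum_ae_{a,k}$ are mutually orthogonal, so $\|e_k\xi\|^2\le1/m$ for some $k$. Put $c:=I-e_k$ and $v:=w-\frac12I$. If $m$ is large, then $\langle cvc\,\xi,\xi\rangle>0$. Moreover $cvc\in B-\frac12I$, so its positive part lies in $B$. The observation gives $p$. It is orthogonal to the sites $p_a:=q_{a,k}$, because $cp_a=0$.
\end{proof}

\begin{definition}
A \emph{configuration} consists of a finite nonempty family $(q_a)_{a\in T}$ of mutually orthogonal sites and a finite, possibly empty, list of pairs $(x_i,\mu_i)$. Each $x_i\in B_{\sa}$ is flat on every $q_a$, each $\mu_i$ belongs to the real space $\ell_1(T)$, and
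\[
\|x_i\|\le1,\qquad\|\mu_i\|_1\le1,\qquad\mu_i(x_j)=\delta_{ij},
\]
where $\mu(x):=\sum_a\mu(a)x(q_a)$.
\end{definition}

A \textit{refinement} replaces $(q_a)$ by another finite family of mutually orthogonal sites and assigns to each $a\in T$ a probability vector $\rho_a$ carried by the new sites that lie under $q_a$. We then identify $\mu\in\ell_1(T)$ with $\sum_a\mu(a)\rho_a$. This preserves $\|\mu\|_1$, and it preserves $\mu(x)$ whenever $x$ is flat on the old sites. If each $q_a$ is replaced by a single smaller site, we speak of \textit{shrinking}.

The next three lemmas enlarge a given configuration. The first supplies the absorbing terms.

\begin{lemma}\label{L:block}
Let $m\ge2$. After a refinement, one can adjoin pairs $(z_j,\nu_j)$, $1\le j<m$, such that for all choices of signs
\[
\Big\|\sum_j\pm z_j\Big\|\le1\qquad\text{and}\qquad\Big\|h+\sum_j\pm\nu_j\Big\|_1=m-1
\]
whenever $h\in\ell_1(T)$ and $\max_a|h(a)|\le(m-1)/|T|$. Here $T$ indexes the old sites. The $z_j$ are supported under $\sum_aq_a$, and $h(z_j)=0$ for all $h\in\ell_1(T)$.
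\end{lemma}

\begin{proof}
Apply Lemma \ref{L:sites} (i) with $2(m-1)$ pieces to get $q_{a,j,\pm}\le e_{a,j,\pm}\le q_a$. Take the $q_{a,j,\pm}$ as the new sites, with each $\rho_a$ uniform, and put
\[
z_j:=\sum_a(e_{a,j,+}-e_{a,j,-}),\qquad\nu_j:=\frac1{2|T|}\sum_a(\delta_{a,j,+}-\delta_{a,j,-}).
\]
Then $z_j$ is flat on the new sites, $\nu_j(z_k)=\delta_{jk}$, $h(z_j)=0$, and $\nu_j(x_i)=0$. The first estimate follows from orthogonality. In the second, the two sites $q_{a,j,\pm}$ contribute
\[
\Big|\frac{h(a)}{2(m-1)}+\frac1{2|T|}\Big|+\Big|\frac{h(a)}{2(m-1)}-\frac1{2|T|}\Big|=\frac1{|T|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:vectors}
Let $w\in B_{\sa}$ and $\eta>0$. After a refinement, one can adjoin finitely many pairs so that $w$ is at distance less than $\eta$ from the span of the vectors.
\end{lemma}

\begin{proof}
By Lemma \ref{L:sites} (ii), shrink the sites so that $\|q_a(w-t_aI)q_a\|\le\eta/2$ for some real numbers $t_a$. Choose $q'_a\le e_a\le q_a$ by Lemma \ref{L:sites} (i), and shrink again to the $q'_a$. The element
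\[
w':=w-\sum_ae_a(w-t_aI)e_a
\]
is flat on each $q'_a$, and $\|w'-w\|\le\eta/2$. It remains to approximate $y:=w'-\sum_i\mu_i(w')x_i$ arbitrarily well. This element is flat on all the sites and is annihilated by all the $\mu_i$. We may suppose that $y\neq0$ and, after scaling, that $\|y\|=1$.

Fix one site $q'_a$ and apply Lemma \ref{L:sites} (i) to it with $2m+1$ pieces, labelled $q_0\le e_0$ and $q_{k,\pm}\le e_{k,\pm}$, $1\le k\le m$. Replace $q_a'$ by these sites, with $\rho_a$ concentrated on $q_0$. Put $e_k:=e_{k,+}+e_{k,-}$ and
\[
z_k:=e_{k,+}-e_{k,-}+(I-e_k)^{1/2}y(I-e_k)^{1/2},\qquad\nu_k:=\tfrac12(\delta_{k,+}-\delta_{k,-}).
\]
Then $\pm z_k\le e_k+(I-e_k)=I$. The element $z_k$ is flat with value $\pm1$ on $q_{k,\pm}$, and on every other site it is flat with the same value as $y$. Hence $\mu_i(z_k)=\mu_i(y)=0$. Each of $y$ and the $x_i$ takes equal values on $q_{l,+}$ and $q_{l,-}$, so $\nu_l(z_k)=\delta_{kl}$ and $\nu_l(x_i)=0$. Thus the pairs $(z_k,\nu_k)$ can be adjoined.

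The elements $d_k:=I-(I-e_k)^{1/2}$ are mutually orthogonal positive contractions, and
\[
z_k-y=(e_{k,+}-e_{k,-})-d_ky-yd_k+d_kyd_k .
\]
When summed over $k$, each of the four terms gives a contraction. Therefore $\|\frac1m\sum_kz_k-y\|\le4/m$, and $m$ is at our disposal.
\end{proof}

The third lemma is the noncommutative form of insertion. It is the only one that moves the vectors already chosen.

\begin{lemma}\label{L:functionals}
Let $w\in B_{\sa}$ with $\|w\|=1$, and let $\eta>0$. Let $L$ be a finite set of contractions in $E:=\spn\{x_i\}$ that contains the $x_i$. Then there are a linear map $\Phi:E\to B_{\sa}$ with
\[
\|\Phi(x)\|\le1\quad\text{and}\quad\|\Phi(x)-x\|\le\eta\qquad(x\in L),
\]
and a configuration, on a refinement, whose list begins with the pairs $(\Phi(x_i),\mu_i)$. One of its sites $q_u$ has the following properties: $\delta_u$ lies in the span of the functionals of the list, and $\pm q_uwq_u\ge\frac12q_u$ for one choice of sign.
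\end{lemma}

\begin{proof}
Changing the sign of $w$ if necessary, take $p_a\le q_a$ and $p$ from Lemma \ref{L:sites} (iii). Choose $\gamma\in(0,1)$ such that each of the numbers $|x(q_a)|$, $x\in L$, $a\in T$, either equals $1$ or is at most $1-\gamma$. Fix $0<s<\min\{1,\eta/3\}$. By Lemma \ref{L:sites} (ii) we may shrink $p$ so that, for a state $t$,
\[
\|p(x-t(x)I)p\|\le s\gamma\qquad(x\in L).
\]
Choose $q'_a\le e_a\le p_a$ and $q_u\le y\le p$ by Lemma \ref{L:sites} (i), and define
\[
\Phi(x):=(1-s)\big(x-y(x-t(x)I)y\big)+s\sum_ax(q_a)e_a\qquad(x\in E).
\]
Then $\Phi(x)$ is flat on $q'_a$ with value $x(q_a)$, and flat on $q_u$ with value $(1-s)t(x)$.

Let $x\in L$. Clearly $\|\Phi(x)-x\|\le3s\le\eta$. Let $r$ be the sum of those $p_a$ for which $|x(q_a)|=1$. For such $a$ we have $xp_a=\pm p_a$, since $x$ is a contraction. So $r$ commutes with $x$. It also commutes with every $e_a$, and $yr=0$. On $rH$ the operator $\Phi(x)$ is a convex combination of two contractions. On $(I-r)H$ its norm is at most
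\[
(1-s)(1+s\gamma)+s(1-\gamma)\le1 .
\]
Hence $\|\Phi(x)\|\le1$, and the pairs $(\Phi(x_i),\mu_i)$ form a configuration on the sites $q'_a$.

Put $h:=\sum_i\Phi(x_i)(q_u)\,\mu_i$. Apply Lemma \ref{L:block} to the last configuration, with $m$ a power of $2$ such that $\max_a|h(a)|\le(m-1)/|T|$. Then add the site $q_u$ and the pair $(y,\delta_u-h)$. The element $y$ has value $1$ on $q_u$ and $0$ on the other sites, and the $z_j$ have value $0$ on $q_u$. With the choice of $h$, this shows that the enlarged list is biorthogonal. Since $y$ is orthogonal to the $z_j$, we have
\[
\Big\|y+\sum_j\pm z_j\Big\|\le1,\qquad\Big\|\delta_u-h+\sum_j\pm\nu_j\Big\|_1=1+(m-1)=m .
\]
Lemma \ref{L:mix} replaces these $m$ pairs by pairs of norm one and yields a configuration. The span of its functionals contains $h$ and $\delta_u-h$, hence $\delta_u$.
\end{proof}

\begin{theorem}\label{T:diffuse}
The space $B_{\sa}$ has an Auerbach basis $(b_i,f_i)_{i\ge1}$ with the following property. For every $N$ and every $h\in\spn\{f_i\}$ there is a finite nonempty set $S$ of indices greater than $N$ such that $|S|+1$ is a power of $2$ and, for all choices of signs,
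\begin{equation}\label{e:reserve}
\Big\|\sum_{j\in S}\pm b_j\Big\|\le1,\qquad\Big\|h+\sum_{j\in S}\pm f_j\Big\|\le|S| .
\end{equation}
\end{theorem}

\begin{proof}
Let $(w_k)$ be a dense sequence in the unit sphere of $B_{\sa}$ in which every term is repeated infinitely often. Start with one site and the empty list. The $k$-th round of the construction has three steps.
\begin{enumerate}
\item[(a)] Apply Lemma \ref{L:functionals} to $w_k$ with $\eta=2^{-k}/\max\{1,C_1,\dots,C_{k-1}\}$. Let $L$ consist of the current vectors $x_i$ and all the sums $\sum_{j\in S_l}\pm x_j$, $l<k$. The numbers $C_l$ and the sets $S_l$ are defined in (b) and (c).
\item[(b)] Apply Lemma \ref{L:vectors} to get coefficients $\lambda_{k,i}$ with $\|w_k-\sum_i\lambda_{k,i}x_i\|<2^{-k}$. Put $C_k:=\sum_i|\lambda_{k,i}|$.
\item[(c)] Apply Lemma \ref{L:block} with $m$ a power of $2$ and $m-1\ge k|T|$. Let $S_k$ be the set of indices of the pairs so adjoined.
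\end{enumerate}
Since the maps $\Phi$ are linear, the signed sums over each $S_l$ remain contractions throughout, as step (a) requires.

Let $(x_i^k,\mu_i^k)$ be the list at the end of the $k$-th round. Choose a unit vector $\xi_a$ in the range of each site present at that time, and set
\[
f_i^k(x):=\sum_a\mu^k_i(a)\langle x\xi_a,\xi_a\rangle\qquad(x\in B_{\sa}).
\]
By (a), $x_i^k$ converges in norm to a contraction $b_i$. Let $f_i$ be the weak$^*$ limit of $f_i^k$ along a fixed free ultrafilter. Then $\|f_i\|\le1$ and $f_i(b_j)=\lim f_i^k(x_j^k)=\delta_{ij}$.

The later rounds move $\sum_i\lambda_{k,i}x^k_i$ by at most $\sum_{l>k}2^{-l}$. Therefore $\|w_k-\sum_i\lambda_{k,i}b_i\|\le2^{1-k}$, and the system is fundamental.

After step (a) of the $k$-th round, some combination $\sum_i\alpha_i\mu_i$ equals $\delta_u$. At all later times it is a probability vector carried by sites under $q_u$. Hence $f:=\sum_i\alpha_if_i$ satisfies $\|f\|\le1$ and $|f(w_k)|\ge\frac12$. As the $w_k$ are dense in the unit sphere, the system is total.

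Finally, let $h=\sum_i\alpha_if_i$ be a finite combination. Choose $k\ge\sum_i|\alpha_i|$ so large that the indices occurring in $h$, and all indices up to $N$, are in use before the $k$-th round. Take $S:=S_k$. The first inequality in \eqref{e:reserve} holds by the choice of $L$. Lemma \ref{L:block} gives $\|\sum_i\alpha_i\mu_i+\sum_{j\in S}\pm\mu_j\|_1=|S|$. Refinements preserve this norm, and the second inequality follows on passing to the weak$^*$ limit.
\end{proof}

The same construction, with simplifications, applies to vector-valued functions.

\begin{proposition}\label{P:vector}
If $X\neq\{0\}$ is a real or complex separable Banach space, then $C(\Delta,X)$ has an Auerbach basis.
\end{proposition}

\begin{proof}
A site is now a triple $(V,v,g)$, where $V\subset\Delta$ is nonempty and clopen, $v\in X$, $g\in X^*$, and $\|v\|=\|g\|=g(v)=1$. Smaller sites are obtained by shrinking $V$, and sites are orthogonal if their sets are disjoint. A function $x$ is flat on the site if it is locally constant on $\Delta$ and constant on $V$. Its value is then $g(x|_V)$. The elements $e$ of Lemma \ref{L:sites} (i) are replaced by the functions $1_Vv$, and vector states by the functionals $x\mapsto g(x(t))$, $t\in V$. The spaces $\ell_1(T)$ are taken over the scalars of $X$.

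Every nonempty clopen set splits into any finite number of nonempty clopen sets, so Lemma \ref{L:block} holds for real $h$ with the same proof. Given one complex $h$, choose $|\zeta_a|=1$ with $h(a)\in\mathbb R\zeta_a$, and multiply the $a$-th terms of $\nu_j$ and $z_j$ by $\zeta_a$ and $\bar\zeta_a$ respectively. The estimates then hold for $\pm h$.

In Lemma \ref{L:vectors}, let $w'$ be a locally constant approximation of $w$ and shrink the sites until it is flat. Let $z_k$ equal $\pm v$ on $V_{k,\pm}$ and $y$ elsewhere. Biorthogonality is checked as before, and $\|\frac1m\sum_kz_k-y\|\le2/m$.

In Lemma \ref{L:functionals}, let $v=w(t)$ be a value of norm one, let $g$ norm $v$, and let $V$ be a nonempty clopen set on which $\operatorname{Re}g(w)\ge\frac12$. Since $\Delta$ is perfect, we can shrink $V$ and the old sites so that they become disjoint and the $x_i$ are constant on $V$. The last paragraph of the proof then applies with $\Phi$ the identity and $y=1_Vv$.

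Steps (a) and (b) and the passage to the limit in Theorem \ref{T:diffuse} now give an Auerbach basis.
\end{proof}

Evaluation at a point gives a contractive projection of $C(\Delta,X)$ onto the constant functions. This completes Theorem \ref{T:main} (iii).

\section{The general case}\label{S:general}

We need two classical facts about AF algebras. A separable $C^*$-algebra is AF if each of its finite subsets can be approximated arbitrarily well from a finite dimensional $C^*$-subalgebra (Bratteli \cite{Bra}). An extension of an AF algebra by an AF algebra is AF (Brown \cite{Bro}).

\begin{lemma}\label{L:ideal}
Every separable $C^*$-algebra $A$ has a closed AF ideal $J$ such that $A/J$ has no minimal projection.
\end{lemma}

\begin{proof}
By the first fact, the closed union of a chain of AF ideals is AF. Zorn's lemma gives an ideal $J$ that is maximal among the AF ideals; it may be $\{0\}$ or $A$. A minimal projection of $A/J$ would generate an ideal isomorphic to the compact operators on a separable Hilbert space. By the second fact, its preimage would be an AF ideal larger than $J$.
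\end{proof}

\begin{theorem}\label{T:general}
For every separable $C^*$-algebra $A$, the space $A_{\sa}$ has an Auerbach basis, and this is also an Auerbach basis of $A$.
\end{theorem}

\begin{proof}
Let $J$ be as in Lemma \ref{L:ideal} and let $\pi:A\to B:=A/J$ be the quotient map. By Proposition \ref{P:AF} and Theorem \ref{T:diffuse} we may assume that $\{0\}\ne J\ne A$. Take $(y_k,g_k)$ and $e_k$ from the former and $(b_i,f_i)$ from the latter. We regard the $f_i$ as functionals on $A_{\sa}$ that vanish on $J_{\sa}$. This preserves the norms of their linear combinations.

We lift the $b_i$ in consecutive groups. Put $N_1:=0$, and suppose that selfadjoint preimages $x_i$ of $b_i$ have been chosen for $i\le N_k$. Set
\[
h_k:=\sum_{i\le N_k}g_k(x_i)f_i .
\]
Choose a set $S_k$ of indices greater than $N_k$ that satisfies \eqref{e:reserve} for $-h_k$, and put $N_{k+1}:=\max S_k$. For $N_k<i\le N_{k+1}$ take any selfadjoint preimages $x'_i$ of $b_i$. Let $L$ consist of these elements and the sums $\sum_{j\in S_k}\pm x'_j$. In the unitization of $A$ define
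\[
a:=\sum_{x\in L}(|x|-1)_+,\qquad c:=(1+a)^{-1/2}(1-e_k),\qquad x_i:=c^*x'_ic .
\]
The elements of $\pi(L)$ are contractions, so $a\in J$ and $\pi(x_i)=b_i$. For $x\in L$ we have $\pm x\le1+a$, hence $\|c^*xc\|\le1$. Therefore
\begin{equation}\label{e:lift}
\|x_i\|\le1,\qquad\Big\|\sum_{j\in S_k}\pm x_j\Big\|\le1,\qquad x_i\in(1-e_k)A_{\sa}(1-e_k).
\end{equation}
If there are only finitely many $y_k$, lift the remaining $b_i$ one at a time in the same way, using the last $e_k$.

Since the $e_k$ increase, Proposition \ref{P:AF} (ii) gives $g_k(x_i)=0$ for all $i>N_k$. Thus $g_k-h_k$ vanishes on every $x_i$, and the pairs
\[
(x_i,f_i)\qquad\text{and}\qquad(y_k,g_k-h_k)
\]
form a biorthogonal system. Its closed span contains $J_{\sa}$ and has dense image in $B_{\sa}$, so the system is fundamental. An element annihilated by all the $f_i$ lies in $J_{\sa}$, where $g_k-h_k=g_k$, so the system is total.

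Only the functionals $g_k-h_k$ can have norm greater than one. By \eqref{e:lift}, the relation $y_k=e_ky_ke_k$, and \eqref{e:reserve},
\[
\Big\|y_k+\sum_{j\in S_k}\pm x_j\Big\|\le1,\qquad\Big\|g_k-h_k+\sum_{j\in S_k}\pm f_j\Big\|\le1+|S_k| .
\]
The sets $S_k$ are disjoint and each $1+|S_k|$ is a power of $2$. Apply Lemma \ref{L:mix} to each block formed by $(y_k,g_k-h_k)$ and the pairs indexed by $S_k$. The result is an Auerbach basis.
\end{proof}

Outside the commutative case our constructions give no bound on the partial sums, and we do not know the answer to the following.

\begin{question}
Does every separable nuclear $C^*$-algebra have a normal basis?
\end{question}

\begin{thebibliography}{99}

\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, \textit{Excising states of $C^*$-algebras}, Canad. J. Math. \textbf{38} (1986).

\bibitem{Ba} S. Banach, \textit{Th\'eorie des op\'erations lin\'eaires}, Warsaw, 1932.

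\bibitem{Bo} R. Bogucki, \textit{On explicit constructions of Auerbach bases in separable Banach spaces}, arXiv:1308.4429.

\bibitem{Bra} O. Bratteli, \textit{Inductive limits of finite dimensional $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{171} (1972).

\bibitem{Bro} L. G. Brown, \textit{Extensions of AF algebras: the projection lifting problem}, Proc. Sympos. Pure Math. \textbf{38}, Part 1 (1982).

\bibitem{DJ} W. J. Davis and W. B. Johnson, \textit{On the existence of fundamental and total bounded biorthogonal systems in Banach spaces}, Studia Math. \textbf{45} (1973).

\bibitem{Day} M. M. Day, \textit{On the basis problem in normed spaces}, Proc. Amer. Math. Soc. \textbf{13} (1962).

\bibitem{Gi} T. L. Gill, \textit{The M-basis problem for separable Banach spaces}, arXiv:1305.0260.

\bibitem{GMZ} A. J. Guirao, V. Montesinos and V. Zizler, \textit{Open Problems in the Geometry and Analysis of Banach Spaces}, Springer, 2016.

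\bibitem{KNZ} V. Kaftal, P. W. Ng and S. Zhang, \textit{Strong sums of projections in von Neumann factors}, J. Funct. Anal. \textbf{257} (2009).

\bibitem{MP} E. Michael and A. Pe\l czy\'nski, \textit{Peaked partition subspaces of $C(X)$}, Illinois J. Math. \textbf{11} (1967).

\bibitem{OP} R. I. Ovsepian and A. Pe\l czy\'nski, \textit{On the existence of a fundamental total and bounded biorthogonal sequence in every separable Banach space, and related constructions of uniformly bounded orthonormal systems in $L^2$}, Studia Math. \textbf{54} (1975).

\bibitem{Pe} A. Pe\l czy\'nski, \textit{All separable Banach spaces admit for every $\varepsilon>0$ fundamental total and bounded by $1+\varepsilon$ biorthogonal sequences}, Studia Math. \textbf{55} (1976).

\bibitem{Pl} A. N. Plichko, \textit{M-bases in separable and reflexive Banach spaces}, Ukrain. Mat. Zh. \textbf{29} (1977).

\bibitem{SV} \c S. Str\u atil\u a and D. Voiculescu, \textit{Representations of AF-Algebras and of the Group $U(\infty)$}, Lecture Notes in Math. \textbf{486}, Springer, 1975.

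\bibitem{Sz} A. Szankowski, \textit{$B(H)$ does not have the approximation property}, Acta Math. \textbf{147} (1981).

\bibitem{Ts} A. Tselishchev, \textit{Almost Auerbach, Markushevich and Schauder bases in Hilbert and Banach spaces}, arXiv:2406.16467.

\bibitem{Ve} R. Vershynin, \textit{On $(1+\varepsilon_n)$-bounded M-bases}, Russian Math. (Iz. VUZ) \textbf{43} (1999).

\end{thebibliography}

\end{document}
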